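# Arnold diffusion of pulsating spheres orbiting rotating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spinless spherical test body with a periodically varying radius is known to have chaotic orbits around several nonrotating black holes. We prove that a stronger instability occurs when the black hole rotates. An arbitrarily weak pulsation can change the body's rest mass, Carter constant and orbital inclination by amounts that do not tend to zero with the strength $\epsilon$ of the multipole coupling. The time needed is $O(\epsilon^{-1}\log\epsilon^{-1})$. The result holds at quadrupole order for every charged rotating Kerr–Newman black hole, at hexadecapole order for every rotating Kerr black hole, and for every pulsation frequency. For slow pulsation the drift covers any compact part of a family of inclined homoclinic orbits. The main step is an analytic proof that the Melnikov potential has infinitely many nonzero harmonics.

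## 1 Introduction

Geodesic motion around a Kerr–Newman black hole is integrable [1]. External perturbations [2] and the internal structure of the orbiting body [3] can make black-hole orbits chaotic. Mosna, Rodrigues and Vieira found such an effect for a spinless body that changes its shape periodically [4].

The same authors then showed that the body may remain spherical [5]. At quadrupole order they obtained homoclinic chaos for a pulsating sphere in the Reissner–Nordström and Ayón-Beato–García spacetimes, by evaluating Melnikov integrals for selected parameters. The analysis was extended to dark matter halos [6] and, at hexadecapole order, to the Schwarzschild vacuum [7]. All these backgrounds are spherically symmetric. The motion is therefore planar, and the chaos found there occupies a layer that shrinks to one separatrix as the coupling vanishes.

Two results for rotating black holes are close to our subject. Ramond [8] proved that a body with generic time-independent tidal couplings in Kerr spacetime has no deformed Carter constant polynomial in the momenta, and he found chaos numerically. Xue [9] obtained Arnold diffusion [10], a finite drift of the constants of motion under an arbitrarily small perturbation, for geodesics of perturbed Schwarzschild and Kerr metrics. His theorem assumes a nondegenerate Melnikov function. He checks this hypothesis in a Schwarzschild example, but not for Kerr.

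In this paper we prove chaos and Arnold diffusion for pulsating spheres in the exact Kerr and Kerr–Newman metrics. We make no assumption on the Melnikov function and use no numerical input. The spin and charge of the black hole need not be small. Unlike orbital maneuvering by controlled changes of shape [11], the pulsation is strictly periodic and does not respond to the orbit.

The passage from a Melnikov potential to drifting orbits adapts Treschev's separatrix-map method [12]; see [13] for a geometric alternative. The slow regime is related to the energy-growth mechanism of Gelfreich and Turaev [14]. The main new ingredient is the nonvanishing result of Section 3.

Section 2 sets up the equations of motion and states the theorem. Section 3 analyzes the Melnikov potential, and Section 4 constructs the orbits. Section 5 contains our conclusions.

## 2 Spherical bodies in Kerr–Newman spacetime

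### 2.1 Canonical form of Dixon's equations

For a spinless body with momentum $p_a=mu_a$, $u^au_a=-1$, and worldline tangent $v^a$, Dixon's equations [15] are
$$
\frac{Dp_a}{d\tau}=F_a,\qquad 2p^{[a}v^{b]}+N^{ab}=0. \tag{1}
$$
We normalize $\tau$ by $u_av^a=-1$. It then agrees with proper time to first order in the multipoles. The force and torque are determined by the identity [16]
$$
F_aX^a+\tfrac12N^{ab}\nabla_aX_b=\tfrac12\sum_{n\ge2}\frac1{n!}\,I^{c_1\dots c_nab}\,\pounds_Xg_{ab,c_1\dots c_n}, \tag{2}
$$
valid whenever $\nabla_{(a}X_{b)}=0$ at the body. Here $I^{c_1\dots c_nab}$ are the multipole moments, $g_{ab,c_1\dots c_n}$ are the metric derivatives in normal coordinates, and the sum is truncated.

As in [7], the body is spherical if its moments are $O(3)$ invariant in the rest space of $p_a$. They are then built from $g_{ab}$, $u_a$ and prescribed functions of $\tau$. Define
$$
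V=-\tfrac12\sum_{n\ge2}\frac1{n!}I^{c_1\dots c_nab}g_{ab,c_1\dots c_n}.
$$
By Lorentz invariance, the terms containing $\nabla X$ on the right of (2) equal the variation of $-V$ under $\delta u_b=u^a\nabla_aX_b$. Hence $F_a=-\nabla_aV$, with $u$ parallel transported, and $N^{ab}=-2p^{[a}\partial V/\partial p_{b]}$.

Since $V$ is homogeneous of degree zero in $p$, the second equation in (1) gives $v^a=u^a+\partial V/\partial p_a$. Thus (1) is exactly the Hamiltonian system with
$$
H=-m+V,\qquad m=\sqrt{-g^{ab}p_ap_b}. \tag{3}
$$

At quadrupole order $V=\frac23(j_mR_{ab}+j_sG_{ab})u^au^b$, where $j_m$ and $j_s$ are the mass and stress quadrupoles of [5]. This reproduces Eqs. (42) and (43) of [7].

In vacuum the first contribution comes from the hexadecapole and is quadratic in the Weyl tensor [7]. By $O(3)$ invariance it is a combination of $\mathcal E^2=\mathcal E_{ab}\mathcal E^{ab}$ and $\mathcal B^2=\mathcal B_{ab}\mathcal B^{ab}$, the squares of the electric and magnetic parts relative to $u$. The combination is nonzero for a pure mass hexadecapole, by Eq. (59) of [7].

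### 2.2 Point-particle orbits

We use Boyer–Lindquist coordinates, with $a>0$, $a^2+Q^2\le M^2$, outer horizon $r_+$, and
$$
\Delta=r^2-2Mr+a^2+Q^2,\qquad y=ia\cos\theta,\qquad \Sigma=r^2-y^2 .
$$
The quantities $E=-p_t>0$ and $L=p_\phi\ne0$ are conserved by (3), and we fix them. Put $\mathcal P=E(r^2+a^2)-aL$ and
$$
\mathcal K_r=\frac{\mathcal P^2}{\Delta}-m^2r^2-\Delta p_r^2,\qquad
\mathcal K_\theta=p_\theta^2+\Big(aE\sin\theta-\frac{L}{\sin\theta}\Big)^2+m^2a^2\cos^2\theta . \tag{4}
$$
The mass shell is $\mathcal K_r=\mathcal K_\theta$. The common value is the Carter constant $\mathcal K$.

An unstable spherical orbit corresponds to a nondegenerate local minimum $r_u>r_+$ of $\mathcal P^2/\Delta-m^2r^2$. Call the minimum value $\mathcal K_u(m)$. The orbit has a homoclinic loop if $m>E$, and it is inclined if $\mathcal K_u>(L-aE)^2$; see [17] for explicit solutions.

Let $\mathcal I$ be an open interval of masses that carries an analytic family of such orbits. Along the family,
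$$
\mathcal K_u'(m)=-2mr_u^2. \tag{5}
$$
By (4) and (5), the Carter constant and the maximal latitude both decrease strictly with $m$.

Write $e=E/m$, $l=L/m$, $K=\mathcal K_u/m^2$, $\gamma=\sqrt{1-e^2}$ and $P(r)=e(r^2+a^2)-al$. In Mino time, $d\lambda=d\tau/\Sigma$, the geodesic equations are $(dr/d\lambda)^2=R(r)$ and $(dy/d\lambda)^2=Y(y)$, where
$$
\begin{aligned}
R(r)&=P(r)^2-\Delta\,(r^2+K)=-\gamma^2(r-r_0)(r-r_u)^2(r-r_a),\\
Y(y)&=P(y)^2-(y^2+a^2)(y^2+K)=-\gamma^2(y^2+\rho_-^2)(y^2+\rho_+^2).
\end{aligned} \tag{6}
$$
The two polynomials are related by
$$
R(r)-Y(r)=(2Mr-Q^2)(r^2+K). \tag{7}
$$
We have $Y(0)<0<Y(ia)$ and $R(0)<0\le R(r_+)$. Therefore
$$
0<\rho_-<a<\rho_+,\qquad 0<r_0\le r_+<r_u<r_a .
$$

Let $T(m)$ be the proper time between successive equatorial crossings of the spherical orbit. The Appendix shows that $T$ is analytic and nonconstant.

### 2.3 The pulsating body and the main result

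We keep the leading nonvanishing multipole and let it oscillate:
$$
V=\epsilon\,q(\Omega\tau)\,U,\qquad
U=\begin{cases}R_{ab}u^au^b,&Q\neq0,\\ c_E\,\mathcal E^2+c_B\,\mathcal B^2,&Q=0.\end{cases} \tag{8}
$$
Here $(c_E,c_B)\ne(0,0)$, and $q(\chi)=\sum_{|n|\le n_0}q_ne^{in\chi}$ is any nonconstant real trigonometric polynomial. This includes the profiles of [5, 7], as well as the second and fourth powers of a sinusoidally varying radius.

Call a compact interval $\mathcal J\subset\mathcal I$ of positive length a *diffusion interval* if there are $C,\epsilon_0>0$ with the following property. For every $0<\epsilon<\epsilon_0$ and every sequence $m_1,m_2,\ldots\in\mathcal J$, there is a solution of (3) and (8) such that:

- it exists for all future time and stays in a compact range of radii outside the horizon;
- it satisfies $|\mathcal K-\mathcal K_u(m)|\le C\epsilon$ throughout;
- there are times $\tau_i$ with
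$$
|m(\tau_i)-m_i|\le C\epsilon,\qquad 0<\tau_{i+1}-\tau_i\le C\Big(1+\frac{|m_{i+1}-m_i|}{\epsilon}\Big)\log\frac1\epsilon . \tag{9}
$$

The interval $\mathcal J$ does not depend on $\epsilon$. Since $dH/d\tau=O(\epsilon)$, the time in (9) for a finite change of mass is optimal up to the logarithm.

**Theorem.** *Let $a>0$ and $a^2+Q^2\le M^2$, and let $\mathcal I$, $q$ and $U$ be as above.*

*(a) For every $\Omega>0$, each $m_0\in\mathcal I$ with $\Omega T(m_0)/2\pi$ irrational lies in the interior of a diffusion interval. This excludes only countably many $m_0$.*

*(b) For every compact interval $\mathcal J\subset\mathcal I$ of positive length there is $\Omega_0>0$ such that $\mathcal J$ is a diffusion interval whenever $0<\Omega<\Omega_0$.*

*(c) For every $\Omega>0$ and all sufficiently small $\epsilon>0$, the flow in $(r,p_r,\theta,p_\theta,\Omega\tau \bmod 2\pi)$ has a compact invariant set of positive topological entropy.*

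As an example, take $Q=0$ and $0<a<M$. Give $L/E$ its value on the prograde innermost stable circular orbit, whose specific energy is $e_{\rm isco}$. The Appendix shows that we may take $\mathcal I=(E,E/e_{\rm isco})$.

By (b), slow pulsation carries the body back and forth between any neighborhood of that circular orbit and inclined orbits that are arbitrarily weakly bound. The fractional change of rest mass can be arbitrarily close to $1-e_{\rm isco}$. This number tends to $1-\sqrt{8/9}\approx5.7\%$ as $a\to0$ and to $1-1/\sqrt3\approx42\%$ as $a\to M$.

## 3 The Melnikov potential

Set $\xi=r^2+K$ and $\eta=y^2+K$, so that $\Sigma=\xi-\eta$. In Carter's orthonormal frame,
$$
u_0^2-u_1^2=\xi/\Sigma,\qquad u_2^2+u_3^2=\eta/\Sigma,\qquad R_{ab}=Q^2\Sigma^{-2}\,\mathrm{diag}(1,-1,1,1).
$$
For $Q\ne0$, the function $W=\Sigma U$ is therefore
$$
W=Q^2\,\frac{\xi+\eta}{\Sigma^2}. \tag{10}
$$

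For $Q=0$ the only Weyl scalar is $\Psi_2=-M/(r-y)^3$. Boosting to the frame of $u$ gives the known invariants (see, e.g., [8])
$$
\mathcal E^2-\mathcal B^2=6\,\mathrm{Re}\,\Psi_2^2,\qquad \mathcal E^2+\mathcal B^2=6|\Psi_2|^2\big(1+6\xi\eta/\Sigma^2\big).
$$
With $c_1=\frac32M^2(c_E-c_B)$ and $c_2=3M^2(c_E+c_B)$, this yields
$$
W=c_1\frac{(r+y)^6+(r-y)^6}{\Sigma^5}+c_2\Big(\frac1{\Sigma^2}+\frac{6\xi\eta}{\Sigma^4}\Big). \tag{11}
$$

Let $r(\lambda)$ be the homoclinic solution with $r(0)=r_a$. Then $1/(r-r_u)$ is an affine function of $\cosh\kappa\lambda$, where $\kappa=\gamma\sqrt{(r_a-r_u)(r_u-r_0)}$. We give the polar motion its own Mino time $\mu$:
$$
y(\mu)=i\rho_-\,\mathrm{sn}(\gamma\rho_+\mu,\ \rho_-/\rho_+).
$$
Let $2\pi/\Upsilon$ be the real period of $y^2$, and let $\bar c$ be the mean of $-y^2$. Define
$$
\sigma(\mu)=-\int_0^\mu(y^2+\bar c)\,d\mu',\qquad b(\lambda)=\int_0^\lambda(r^2+\bar c)\,d\lambda',\qquad \Gamma=r_u^2+\bar c .
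$$

We use the phases $x=(\psi,\chi)\in\mathbb T^2$, with $\psi=\Upsilon\mu$ and $\chi=\Omega(\tau-\sigma)$. On the spherical orbit they move with constant velocity $\mathbf v=(\Upsilon,\Omega\Gamma)$, and $T=2\pi\Gamma/\Upsilon$. On the homoclinic orbit with phase $x$ at apoapsis, they are $x(\lambda)=x+(\Upsilon\lambda,\Omega b(\lambda))$. We write $D=\mathbf v\cdot\nabla_x$.

In these variables the perturbation $q(\Omega\tau)W$ becomes
$$
\mathcal W(r,x)=\sum_{n,k}q_nw_k(r;n\Omega)\,e^{i(k\psi+n\chi)},
$$
where
$$
w_k(r;\omega)=\frac{\Upsilon}{2\pi}\int_0^{2\pi/\Upsilon}W(r,y(\mu))\,e^{i\omega\sigma(\mu)-ik\Upsilon\mu}\,d\mu . \tag{12}
$$

Call $m$ *nonresonant* if $k\Upsilon+n\Omega\Gamma\ne0$ for all integer pairs $(k,n)\neq(0,0)$ with $|n|\le n_0$. This is an open condition. When it holds, the equation $D\Xi=\mathcal W(r_u,\cdot)-\langle\mathcal W(r_u,\cdot)\rangle$ has an analytic solution on $\mathbb T^2$. Set
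$$
\mathcal F(r,x)=\mathcal W(r,x)-\mathcal W(r_u,x)-\Omega(r^2-r_u^2)\,\partial_\chi\Xi(x).
$$
The Melnikov potential is $\int_{\mathbb R}\mathcal F(r(\lambda),x(\lambda))\,d\lambda$. Up to an additive constant it equals the analytic function
$$
\mathcal L(x)=\sum_{n,k}q_nA_k(n\Omega)\,e^{i(k\psi+n\chi)}, \tag{13}
$$
with
$$
A_k(\omega)=\int_{\mathbb R}\Big[w_k(r(\lambda);\omega)-w_k(r_u;\omega)\frac{k\Upsilon+\omega b'(\lambda)}{k\Upsilon+\omega\Gamma}\Big]e^{i(k\Upsilon\lambda+\omega b(\lambda))}\,d\lambda . \tag{14}
$$
For $k=0$ the fraction is read as $b'/\Gamma$, also at $\omega=0$. The integrand decays exponentially, and the subtracted term is a total derivative.

**Proposition 1.** *For every $m\in\mathcal I$ and every real $\omega$, infinitely many of the coefficients $A_k(\omega)$, $k\in\mathbb Z$, are nonzero.*

We prove this by finding the asymptotics of (14) as $\nu=k\Upsilon\to+\infty$. They are governed by the points $\pm r_*$, with $r_*=i\sqrt K$, at which the two polynomials in (7) agree.

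### 3.1 Roots of the radial potential

Let $s_1,\dots,s_4$ be the elementary symmetric functions of the four positive roots of $R$. Comparing coefficients in (6) and (7) gives
$$
\gamma^2s_1=2M,\qquad K=s_3/s_1,\qquad Y(r)=-\gamma^2(r^4+s_2r^2+s_4)+Q^2(r^2+K).
$$
Newton's inequalities imply
$$
s_1s_2\ge6s_3,\qquad s_2s_3\ge6s_1s_4,\qquad s_3^3\ge16s_1s_4^2 .
$$
The condition $Y(0)<0$ reads $Q^2<\gamma^2s_4/K$. Consequently
$$
0\le\zeta:=\frac{Q^2}{2M\sqrt K}<\frac{s_4\sqrt{s_1}}{s_3^{3/2}}\le\frac14 . \tag{15}
$$
For $\rho^2\ge K$ the same bounds give
$$
Y(i\rho)\ge\gamma^2\rho^2\,(s_2-s_4/K-\rho^2)\ge\gamma^2\rho^2\,(5K-\rho^2).
$$
It follows that
$$
\rho_-<\sqrt K<\rho_+/2. \tag{16}
$$
In particular $R(r_*)=Y(r_*)=P_*^2$ for some $P_*>0$.

### 3.2 The contour of integration

The function $r(\lambda)$ maps the strip $0<\mathrm{Im}\,\lambda<\pi/\kappa$ conformally onto the Riemann sphere slit along $[r_0,r_a]$. The half $\mathrm{Re}\,\lambda<0$ goes to the upper half-plane.

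The function $y(\mu)$ maps the rectangle $0<\mathrm{Re}\,\mu<2\pi/\Upsilon$, $-t_\infty<\mathrm{Im}\,\mu<0$ conformally onto the upper half-plane slit along $i(0,\rho_-]$ and $i[\rho_+,\infty)$. Here $t_\infty$ is the distance from the real axis to the nearest poles of $y$.

On this slit half-plane we use the two inverse functions to define
$$
\Phi(r)=\lambda(r)-\mu(r),\qquad G=\mathrm{Im}\,\Phi .
$$
The function $G$ extends continuously to the closed upper half-plane, including $\infty$.

The integrand of (12) is periodic in $\mu$ and holomorphic for $\mathrm{Im}\,\mu(r)<\mathrm{Im}\,\mu\le0$. Shifting that contour gives, for any $\delta>0$,
$$
|w_k(r;\omega)\,e^{i\nu\lambda(r)}|\le C_\delta\, e^{-\nu(G(r)-\delta)}. \tag{17}
$$
This holds locally uniformly away from the segment $i[0,\rho_-]$, and also with $\partial_rw_k$ in place of $w_k$. We now construct a contour on which $G$ attains its minimum only at $r_*$.

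*The imaginary axis.* Put $r=i\rho$. For the four roots $r_j$ of $R$, let $\alpha_j=\arctan(r_j/\rho)$, and let $\alpha=\frac12\sum_j\alpha_j$. Then
$$
\frac{d\lambda}{d\rho}=|R|^{-1/2}e^{-i\alpha}. \tag{18}
$$
The angle $\alpha$ decreases from $\pi$ to $0$. It equals $\pi/2$ at $\rho=\sqrt K$, because $R(r_*)>0$.

Approaching the axis from the first quadrant, we have
$$
\frac{d\mu}{d\rho}=|Y|^{-1/2}\times\begin{cases}1,&0<\rho<\rho_-,\\-i,&\rho_-<\rho<\rho_+,\\-1,&\rho>\rho_+.\end{cases} \tag{19}
$$
Thus $\Phi'(r_*)=0$. By (7), there is no other critical point in the slit half-plane, and
$$
\Phi-\Phi(r_*)=\frac{M(1+i\zeta)}{4P_*^3}\,\xi^2+O(\xi^3). \tag{20}
$$
One direction of steepest ascent of $G$ is $\arg(r-r_*)=-\frac\pi4-\frac12\arctan\zeta$. The other is its opposite.

*From the saddle to $r_u$.* Follow the first of these ascent lines into the first quadrant. Along it $\mathrm{Re}\,\Phi$ is constant. The quadrant contains no critical point, so the line must approach the boundary. On the boundary:

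- by (18) and (19), $\mathrm{Re}\,\Phi$ has a strict global minimum at $r_*$ along the positive imaginary axis, and this minimum is negative;
- on $[0,r_0]$ and $[r_a,\infty]$, $\mathrm{Re}\,\Phi=0$;
- at $r_u$, $\mathrm{Re}\,\Phi\to-\infty$;
- on $(r_u,r_a)$, the gradient of $G$ points into the quadrant, since $\partial G/\partial(\mathrm{Im}\,r)=\mathrm{Re}\,\Phi'=R^{-1/2}>0$.

The line therefore ends at a point $r_1\in(r_0,r_u)$. We continue along $[r_1,r_u)$. There $\mathrm{Im}\,\lambda=\pi/\kappa$ and $-\mathrm{Im}\,\mu$ increases, so $G$ keeps increasing.

*From the saddle to infinity.* For $\sqrt K<\rho<\rho_+$, equation (7) gives $\mathrm{Re}\,R\ge Y>0$. Hence
$$
dG/d\rho=Y^{-1/2}-|R|^{-1/2}\sin\alpha>0 .
$$
Beyond $\rho_+$ the function $G$ decreases to $G(\infty)$. We need to know that $G(\infty)>G(r_*)$.

Concavity of $\log\cos$ gives
$$
|R|^{-1/2}\sin\alpha=\frac{\sin\alpha\,\prod_j\sqrt{\cos\alpha_j}}{\gamma\rho^2}\le\frac{\sin\alpha\,\cos^2(\alpha/2)}{\gamma\rho^2}\le\frac{3\sqrt3}{8\gamma\rho^2}.
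$$
Also $Y\le\gamma^2\rho^2(\rho_+^2-\rho^2)$ for $\rho<\rho_+$. Integrating from $\rho_+/2$, we obtain
$$
G(\infty)-G(i\rho_+/2)\ge\frac1{\gamma\rho_+}\Big[\ln(2+\sqrt3)-\frac{3\sqrt3}4\Big]>0, \tag{21}
$$
because $\ln(2+\sqrt3)>1.31$ and $3\sqrt3/4<1.30$. By (16), $G>G(r_*)$ on the whole imaginary axis above $r_*$, including $\infty$.

Near $r_*$ this part of the axis lies in the second ascent sector of (20). We bend it slightly so that the contour crosses the saddle along the steepest line. Far out, we replace it by a large quarter circle ending on the positive real axis. Finally, we add the mirror image of the whole path in the lower half-plane.

The region between this contour and the real $\lambda$ axis contains neither the pole of $r(\lambda)$ nor any point with $r\in i[-\rho_-,\rho_-]$. We may therefore use the contour in (14).

On its two infinite tails we keep the subtracted integrand and apply (17) to $w_k$ and $\partial_rw_k$. On the remaining part the subtracted term integrates to endpoint values. Everything outside small neighborhoods of $\pm r_*$ then contributes $O(e^{-\nu(G(r_*)+c)})$, for some $c>0$.

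*The saddle contributions.* Since $\sigma$ and $b$ are odd and $y^2$ is even, the two neighborhoods give complex conjugate contributions. Near $r_*$ we move the contour of (12) past its pole at $\mu(r)$. The remaining integral is exponentially smaller than the residue.

Use $\xi$ and $\eta$ as local coordinates, with $d\lambda=f_1(\xi)\,d\xi$ and $d\mu=f_2(\eta)\,d\eta$. The value $f_1(0)=f_2(0)=f$ is imaginary and nonzero. By (7), at equal arguments,
$$
f_1^{-2}-f_2^{-2}=\xi\,g(\xi),\qquad g=4r^2(2Mr-Q^2). \tag{22}
$$
Put
$$
\nu'=\nu+\omega(\bar c-K),\qquad \Theta_j(\xi)=\int_0^\xi(\nu'+\omega s)f_j(s)\,ds,\qquad \tau_*=b(\lambda(r_*))+\sigma(\mu(r_*)).
$$
The contribution of $r_*$ is $-i\Upsilon e^{i\nu\Phi(r_*)+i\omega\tau_*}\,\mathcal S$, where
$$
\mathcal S=\int f_1(\xi)\,e^{i\Theta_1(\xi)}\operatorname*{Res}_{\eta=\xi}\big[Wf_2(\eta)\,e^{-i\Theta_2(\eta)}\big]\,d\xi . \tag{23}
$$
Write $\Theta=\Theta_1-\Theta_2$. By (20), $\int e^{i\Theta}d\xi$ is asymptotic to a nonzero real multiple of $\nu^{-1/2}e^{i\pi/4}(1+i\zeta)^{-1/2}$.

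The next two subsections show that
$$
A_k(\omega)=2\,\mathrm{Re}\Big[C_*\,\nu^{\beta}\,e^{i\nu\Phi(r_*)+i\omega\tau_*}\big(1+o(1)\big)\Big],\qquad C_*\ne0,\quad \arg C_*\notin\tfrac\pi2\mathbb Z, \tag{24}
$$
with $C_*$ and $\beta$ independent of $\omega$.

This implies Proposition 1. Suppose that $A_k(\omega)=0$ for all large $|k|$. Since $A_{-k}(\omega)=\overline{A_k(-\omega)}$, we have $A_k(\pm\omega)=0$ for large positive $k$. With $\vartheta=\Upsilon\,\mathrm{Re}\,\Phi(r_*)$, equation (24) then gives
$$
\exp\big[2i(k\vartheta+\arg C_*\pm\omega\,\mathrm{Re}\,\tau_*)\big]\to-1
$$
for both signs. Comparing consecutive $k$ shows that $e^{2i\vartheta}=1$. Multiplying the two limits gives $e^{4i\arg C_*}=1$, which contradicts (24).

### 3.3 Kerr–Newman spacetime

For (10), the integrand of (23) is
$$
Q^2f_1\big[f_2+2\xi f_2'-2i\xi(\nu'+\omega\xi)f_2^2\big]e^{i\Theta}.
$$
We integrate the last term by parts, using $\Theta'=(\nu'+\omega\xi)(f_1-f_2)$. The endpoint terms are exponentially small. From (22),
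$$
\frac{2\xi f_1f_2^2}{f_1-f_2}=-\frac2g\Big(1+\frac{f_2}{f_1}\Big),\qquad \frac{f_2}{f_1}=\sqrt{1+\xi gf_2^2}.
$$
The amplitude becomes independent of $\nu$ and $\omega$:
$$
Q^2\Big\{f_1f_2+2\xi f_1f_2'-\Big[\frac2g\Big(1+\frac{f_2}{f_1}\Big)\Big]'\Big\}.
$$
At $\xi=0$ the terms in $f^2$ cancel, and the value is $4Q^2g'(0)/g(0)^2$. Here
$$
g(0)=-8iMK^{3/2}(1+i\zeta),\qquad g'(0)=12iM\sqrt K\,\big(1+\tfrac23i\zeta\big).
$$
We obtain the expansion (24) with $\beta=-1/2$, $C_*\neq0$ and
$$
\arg C_*\equiv\frac\pi4+\arctan\frac{2\zeta}3-\frac52\arctan\zeta\pmod{\pi/2}.
$$
By (15), the right side lies in $[\frac\pi4-\frac58,\frac\pi4]\subset(0,\frac\pi2)$, as required.

### 3.4 Kerr spacetime

Now $\zeta=0$. If $c_1\ne0$, the function (11) has a pole of order five at $\eta=\xi$. The amplitude in (23) is then a polynomial of degree four in $\nu$. Its leading coefficient at $\xi=0$ is $-c_1(2r_*)^6f^6/4!$, which is real and nonzero. This gives $\beta=7/2$.

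If $c_1=0$, then $c_2\neq0$, and the amplitude is
$$
ic_2f^5\nu^3\xi^2+O\big(\nu^3|\xi|^3+\nu^2|\xi|+\nu\big).
$$
The first term contributes at order $\nu^{3/2}$, and the remainder contributes $O(\nu)$. This gives $\beta=3/2$.

In both cases the Gaussian integral yields $\arg C_*\equiv\pi/4\pmod{\pi/2}$. This proves (24) and Proposition 1. ∎

## 4 Homoclinic chaos and diffusion

Define
$$
\mathcal M=-D\mathcal L,\qquad \mathcal N=-\Omega\,\partial_\chi\mathcal L,\qquad \mathbf w=\mathbf v/\kappa .
$$
We first show that $\mathcal M$ and $\mathcal N$ measure the changes of radial energy and of mass during one radial revolution. We then select orbits on which the changes of mass have prescribed signs.

### 4.1 The return map

Let $\hat m=-H=m+O(\epsilon)$ be the momentum conjugate to $\tau$. Up to a change of time, the motion is generated by
$$
\mathcal H=\frac{\Sigma}{2\hat m}\big[(\hat m+V)^2-m^2\big]
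$$
on the level $\mathcal H=0$. Replace $m$ by $\hat m$ in (4). Then
$$
\mathcal H=Z-h+\Sigma V+O(\epsilon^2),\qquad Z=\frac{\mathcal K_\theta-\mathcal K_u(\hat m)}{2\hat m},\qquad h=\frac{\mathcal K_r-\mathcal K_u(\hat m)}{2\hat m}. \tag{25}
$$
The radial energy $h$ is positive just inside the homoclinic loop.

Introduce action-angle variables $(J,\psi)$ for the polar motion, modulo equatorial reflection. This transformation depends on $\hat m$, so it replaces $\tau$ by $\tau-\sigma=\chi/\Omega$. Now $Z=Z(J,\hat m)$, with $(\partial_JZ,\partial_{\hat m}Z)=(\Upsilon,\Gamma)$ at $Z=0$.

Define the corrected mass $I=\hat m+\epsilon\Omega\,\partial_\chi\Xi$. While $h=O(\epsilon)$, Hamilton's equations give
$$
\begin{aligned}
dx/d\lambda&=\mathbf v+\big(0,\ \Omega(r^2-r_u^2)\big)+O(\epsilon),\\
dI/d\lambda&=-\epsilon\Omega\,\partial_\chi\mathcal F+O(\epsilon^2),\\
d\big[Z+\epsilon\mathcal W(r_u,x)\big]/d\lambda&=-\epsilon D\mathcal F+O(\epsilon^2).
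\end{aligned} \tag{26}
$$
By (25), the last bracket equals $h+O(\epsilon|r-r_u|+\epsilon^2)$.

**Lemma 2.** *Fix a compact interval of nonresonant masses. There are coordinates $(I,z,x)$ on the periapsis section, with $z=h/\epsilon$, in which the return map is*
$$
\begin{aligned}
I'&=I+\epsilon\,[\mathcal N(I,x)+o(1)],\\
z'&=z+\mathcal M(I,x)+o(1),\\
x'&=x+2\mathbf d(I)+\mathbf w(I)\log\frac1{\epsilon z'}+o(1),
\end{aligned} \tag{27}
$$
*with $\mathbf d$ analytic. There is $\delta_0>0$ such that, for any $0<c<C$, the map is holomorphic and the errors tend to zero uniformly as $\epsilon\to0$ on the following complex domain: $I$ is within $2\epsilon$ of the interval, $|\mathrm{Im}\,x|\le\delta_0$, and both $z$ and $z+\mathcal M$ have modulus in $[c,C]$ and argument in $[-\delta_0,\delta_0]$.*

*Proof.* Near $r_u$ write $h=X^2-\Pi^2$. Here $\Pi=p_r\sqrt{\Delta/2\hat m}$, and $X(r,\hat m)$ is an analytic coordinate with the sign of $r-r_u$. Periapsis is $\Pi=0$, $X>0$. Equations (25) and (26) give
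$$
\frac{d\Pi}{d\lambda}=\kappa X\,[1+O(X)]+O(\epsilon),\qquad \frac{dh}{d\lambda},\ \frac{dI}{d\lambda}=O\big(\epsilon(|X|+|\Pi|+\epsilon)\big).
$$

Fix a small $\delta>0$, and use real $\Pi\in[0,\delta]$ as the independent variable. As long as $\mathrm{Re}\,h\ge c\epsilon/2$, the modulus of $X=\sqrt{\Pi^2+h}$ is bounded below by a positive multiple of $\sqrt{\Pi^2+\epsilon}$. Hence $dh/d\Pi$ and $dI/d\Pi$ are $O(\epsilon)$. In particular, the condition on $h$ persists.

The phases obey
$$
\frac{dx}{d\Pi}=\frac{\mathbf w}{\sqrt{\Pi^2+h}}+O\Big(1+\frac{\epsilon}{\Pi^2+\epsilon}\Big),
$$
where $\mathbf w$ and $h$ take their periapsis values. They therefore advance by
$$
\tfrac12\mathbf w\log(4\delta^2/h)+O(\delta)+o(1).
$$
Their imaginary parts stay within $O(\delta_0+\delta)+o(1)$ of zero. For small $\delta_0$ the solution thus remains in the domain of analyticity.

From $\Pi=\delta$ around the loop to $\Pi=-\delta$, the travel time is bounded independently of $\epsilon$, so regular perturbation theory applies. On each half of the unperturbed loop the phases advance by $\mathbf d-\mathbf w\log(2\delta)+O(\delta)$. This defines $\mathbf d$.

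As the coordinate $x$ on the section, take the periapsis phase plus $\mathbf d(I)+\frac12\mathbf w(I)\log(1/h)$. It equals the phase at the next apoapsis up to $O(\delta)+o(1)$. Integrating (26) around the loop changes $I/\epsilon$ by $\mathcal N$ and $z$ by $\mathcal M$, with errors of the same size.

The final approach to periapsis is estimated like the departure. Letting first $\epsilon\to0$ and then $\delta\to0$ proves (27). ∎

### 4.2 Selecting the orbits

The logarithm in (27) turns a small range of $z'$ into a long segment of phases. We follow analytic curves of initial data, which allows the zeros of $\mathcal M$ to be degenerate.

Fix $\delta_1>0$ with $\delta_1(1+|\mathbf w|)\le\delta_0/4$. Let $S_\ell$ be the complex $\delta_1$-neighborhood of $[0,\ell]$. An *$(\ell,\varrho)$-curve* is a holomorphic map $t\mapsto(I,z,x)$ on $S_\ell$, real for real $t$, such that
$$
z=z_0e^{-t},\qquad |I(t)-I(0)|\le\epsilon,\qquad |x(t)-x(0)-t\,\mathbf w(I(0))|\le\varrho .
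$$
The number $z_0\in(0,\varrho]$ is its *height*.

An open set $O\subset\mathbb T^2$ is a *gate* at a nonresonant mass $m_0$ if every half-line $x_0+t\mathbf w$, $t>0$, contains a point of $O$ at which $\mathcal M$ changes sign along the line.

**Lemma 3.** *Let $O$ be a gate at $m_0$. There are $\ell,\varrho>0$ and a neighborhood of $m_0$ with the following property. Given $\ell',\varrho'>0$, and for small $\epsilon$, every $(\ell,\varrho)$-curve over that neighborhood has a piece that the return map sends onto an $(\ell',\varrho')$-curve. On the real part of this piece, $x\in O$. The new height belongs to a finite set independent of $\epsilon$ and of the curve. The smallness of $\epsilon$ is uniform when the old height is bounded away from zero.*

*Proof.* For each $x_0$, choose a sign-changing zero in $O$ of $t\mapsto\mathcal M(m_0,x_0+t\mathbf w)$, and a small disc around it containing no other zero. By compactness of $\mathbb T^2$ and Rouché's theorem, finitely many discs suffice for all curves, provided $\ell$ is large and $\varrho$ and the neighborhood are small.

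More precisely, on one of these discs the function
$$
\varphi(t)=z(t)+\mathcal M(I(t),x(t))
$$
has $p\le p_0$ zeros, satisfies $|\varphi|\ge c_0$ on the boundary, and has opposite signs at the ends of the real diameter. On that diameter $x(t)\in O$. The constants $p_0$ and $c_0>0$ are uniform.

The minimum principle bounds $|\varphi|$ below by a uniform multiple of $\prod_i|t-t_i|$, where $t_i$ are the zeros. For small $\varrho_1$, every component of $\{|\varphi|\le\varrho_1\}$ therefore has diameter $O(\varrho_1^{1/p_0})$. Moreover, $\varphi$ is a proper map of degree $p$ over the disc of radius $c_0$. It has fewer than $p_0$ critical values there.

Choose $p_0$ heights $z_0'\le\varrho'$ such that the annular sectors
$$
\{z_0'e^{-t'}:\ \mathrm{dist}(t',[0,\ell'])<2\delta_1\}
$$
are disjoint and lie in $|z|\le\varrho_1$. One sector contains no critical value. On it, take the branch of $\varphi^{-1}$ through a real preimage of $z_0'$. This branch is real on the real axis.

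Lemma 2 applies on the resulting piece and gives $z'=\varphi+o(1)$. A reparametrization close to the identity makes $z'=z_0'e^{-t'}$ exactly on $S_{\ell'}$. By Cauchy's estimates, $x$ and $I/\epsilon$ vary by $O(\varrho_1^{1/p_0})$ on the piece. For small $\varrho_1$, equation (27) shows that its image is an $(\ell',\varrho')$-curve. ∎

Call a nonresonant mass *steerable* if, for each choice of sign, there are gates $O_1,O_2$ and a number $z_*>0$ such that
$$
\pm[\mathcal N(x_1)+\mathcal N(x_2)]>0\quad\text{whenever } x_i\in\overline{O_i}\ \text{ and }\ 0<\mathcal M(x_1)=-\mathcal M(x_2)\le z_* . \tag{28}
$$

**Proposition 4.** *Suppose that every point of a compact interval, possibly a single point, is steerable. Then the interval lies in the interior of a diffusion interval, and the conclusion of part (c) of the Theorem holds at that frequency.*

*Proof.* Fix a point $m_0$ and a sign. Apply Lemma 3 to $O_1$, choosing the output parameters so that the lemma can be applied next to $O_2$. We also arrange that the intermediate value $z_1$ of $z$ lies in a fixed compact subset of $(0,z_*]$.

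If $z_{\rm in}$ and $z_{\rm out}$ are the initial and final values of $z$, then
$$
\mathcal M(x_1)=z_1-z_{\rm in}+o(1),\qquad \mathcal M(x_2)=z_{\rm out}-z_1+o(1).
$$
By (28) and compactness, the two revolutions change $I$ in the chosen direction by an amount between $c\epsilon$ and $C\epsilon$. This holds when $I$ is close to $m_0$ and when $z_{\rm in}$, $z_{\rm out}$ and $\epsilon$ are small.

For each sign, cover the interval by finitely many such neighborhoods. Both covers contain a slightly larger compact interval $\mathcal J$ in their interior. Choose one large $\ell$ and one small $\varrho$ that are acceptable as input in all the neighborhoods. Use these as the output parameters of every second application of Lemma 3. Only finitely many heights occur, so one $\epsilon_0$ works throughout.

The step can now be repeated indefinitely, with a free choice of sign each time, as long as $I$ stays near $\mathcal J$. The corresponding real parameter intervals on the first curve are nested, each with closure inside the previous one. They have a common point, which gives the required orbit.

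Each revolution takes time $O(\log\epsilon^{-1})$, and $Z$ and $m-I$ remain $O(\epsilon)$. Steering successively toward $m_1,m_2,\dots$ gives (9) and the other properties of a diffusion interval.

For the entropy, follow each free choice of sign by a bounded number of steps that bring $I$ back within $C\epsilon$ of the center of $\mathcal J$. The number of realized sign sequences grows exponentially with time.

The closure of these forward orbits is compact and forward invariant. For fixed $\epsilon$ they cross the periapsis section uniformly transversally. Two of them that remain sufficiently close have values of $I$ differing by less than $c\epsilon/2$ at corresponding crossings, and hence have the same signs. Distinct sign sequences thus give separated orbits. The closure has positive topological entropy, and so does its maximal invariant subset. ∎

### 4.3 Arbitrary frequency

Suppose that $\Omega T(m_0)/2\pi$ is irrational. Then $m_0$ is nonresonant, and every flow line of $\mathbf v$ is dense in $\mathbb T^2$.

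Choose $n\neq0$ with $q_n\neq0$. By Proposition 1, $\mathcal L$ contains two harmonics $(k,n)$ and $(k',n)$ with $k\ne k'$. These vectors are independent, so

$$
\text{no nonzero constant vector field annihilates }\mathcal L. \tag{29}
$$

In particular, $\mathcal M$ does not vanish identically on any flow line. By density, every neighborhood of a point where $\mathcal M$ changes sign along the flow is a gate. We verify (28) by examining the set on which $\mathcal L$ attains its maximum.

*Case 1: the set has an isolated point $x_*$.* For small $t_0$, consider
$$
u\longmapsto\max_{|t|\le t_0}\mathcal L\big(x_*+t\mathbf v+(0,u)\big).
$$
This function is Lipschitz and has a strict maximum at $u=0$. Its derivative therefore takes both signs arbitrarily close to $0$.

For small $u$ the maximum over $t$ is attained at an interior point, where $\mathcal M$ changes sign. Whenever the derivative in $u$ exists, it equals $\partial_\chi\mathcal L$ at that point. Hence there are gates on whose closure $\mathcal N$ has either prescribed sign. We take $O_1=O_2$ to be such a gate.

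*Case 2: the set has no isolated point.* It is a proper real-analytic subset of the torus, so it contains an analytic arc $s=0$, with $ds\ne0$. The arc is not part of a flow line. Near a generic point of it,
$$
\mathcal L=\max\mathcal L-A\,s^{2j},\qquad A>0,\qquad Ds\ne0 .
$$
Thus $\mathcal M$ changes sign across the arc. The ratio $\mathcal N/\mathcal M$ extends continuously to the arc, with value $\varsigma=\Omega\,\partial_\chi s/Ds$.

If $\varsigma$ is not constant along the arc, take $O_1$ and $O_2$ around points where it has different values. The two possible orders give the two signs in (28).

If $\varsigma$ is constant, the nonzero constant field $D'=\Omega\partial_\chi-\varsigma D$ is tangent to the arc. The arc is then straight, and $\mathcal L$ is constant on the whole line containing it. That line is closed, since $\mathcal L$ is not constant. Choose linear coordinates $(s,u)$ with $D'=\partial_u$, and expand
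$$
\mathcal L=\sum_i b_i(u)s^i .
$$
The coefficients are periodic. By (29), there is a first nonconstant one, $b_i$, and
$$
\mathcal N-\varsigma\mathcal M=-D'\mathcal L=-s^i\,[\,b_i'(u)+O(s)\,].
$$
The derivative $b_i'$ takes both signs. We can therefore choose $O_1$ so that this expression has the desired sign on the side $\mathcal M>0$, and $O_2$ so that it has that sign on the side $\mathcal M<0$. The terms $\varsigma\mathcal M$ cancel in the sum, and (28) follows.

Hence $m_0$ is steerable. Because $T$ is analytic and nonconstant, the irrationality condition fails at only countably many masses. Proposition 4 now proves parts (a) and (c). ∎

### 4.4 Slow pulsation

Fix a compact interval $\mathcal J\subset\mathcal I$. For small $\Omega$ all its points are nonresonant.

The coefficients (14) are continuous at $\omega=0$. They decay exponentially in $|k|$, uniformly for small $\omega$ and $m\in\mathcal J$. Put $B(\psi)=\sum_kA_k(0)e^{ik\psi}$. As $\Omega\to0$, we have, uniformly on $\mathcal J\times\mathbb T^2$,
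$$
\mathcal M\to-\Upsilon\,q(\chi)B'(\psi),\qquad \mathcal N/\Omega\to-q'(\chi)B(\psi). \tag{30}
$$

Fix $m_0\in\mathcal J$ and a sign. By Proposition 1 with $\omega=0$, the function $B$ is not constant. At least one of its extreme values $B(\psi_*)$ is therefore nonzero, and $B'$ changes sign at $\psi_*$. Choose $\chi_*$ such that $q(\chi_*)\neq0$ and $-q'(\chi_*)B(\psi_*)$ has the desired sign.

Let $O$ be a small rectangle centered at $(\psi_*,\chi_*)$. For $m$ near $m_0$ and all small $\Omega$, equation (30) shows that $\mathcal N$ has the desired sign on $\overline O$. It also shows that $\mathcal M$ has opposite signs on the two sides $\psi=\text{const}$.

Along a flow line, $\chi$ advances by only $\Omega T$ during one turn in $\psi$. For small $\Omega$, every half-line therefore crosses $O$ from one of these sides to the other. Thus $O$ is a gate, and (28) holds with $O_1=O_2=O$.

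A finite cover of $\mathcal J$ gives a single $\Omega_0$ below which all its points are steerable. Proposition 4 proves part (b). ∎

## 5 Conclusion

A pulsating sphere has chaotic orbits around every rotating Kerr or Kerr–Newman black hole, at every pulsation frequency. Along some of these orbits the rest mass, the Carter constant and the inclination undergo finite changes, however weak the coupling is. For slow pulsation these changes span any compact part of a homoclinic family.

Rotation is essential for the drift of the Carter constant and the inclination. In the spherically symmetric backgrounds of [5, 6, 7], conservation of angular momentum fixes both exactly.

The theorem concerns Dixon's test-body equations, truncated at the leading nonvanishing multipole, with prescribed moments. The change of rest mass is energy exchanged between the orbit and the mechanism that maintains the pulsation. Radiation reaction and dissipation are not included. We have proved that drifting orbits exist, but have not estimated their measure or the thresholds $\epsilon_0$ and $\Omega_0$. We have also not shown that, at an arbitrary frequency, the drift crosses the countably many masses excluded in part (a).

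## Appendix: Families of spherical orbits

Let $\mathcal U(r)=(\mathcal P^2/\Delta)'/(2r)$. Unstable spherical orbits satisfy $\mathcal U(r_u)=m^2$ and $\mathcal U'(r_u)>0$.

*The period $T$ is not constant.* Parametrize the family by its radius $r$, with $m^2=\mathcal U(r)$ and $\mathcal K=\mathcal P^2/\Delta-m^2r^2$. Put $\Lambda=a^2(m^2-E^2)$, and let $s<1$ solve
$$
s\Big[\frac{L^2}{1-s}+\Lambda\Big]=\mathcal K-(L-aE)^2 .
$$
Substituting $\cos\theta=\sqrt s\,\sin\vartheta$ in (4) gives
$$
T=m\int_0^\pi\frac{(r^2+a^2s\sin^2\vartheta)\,d\vartheta}{\sqrt{L^2/(1-s)+\Lambda(1-s\sin^2\vartheta)}} .
$$
As long as $\Lambda>0$, the solution $s$ is unique and this expression is analytic in $r$, even where $s\le0$.

We claim that $\Lambda>0$ for all $r\ge r_u$. The function $f_0=\mathcal P^2/\Delta-E^2r^2$ has $f_0'=2r(\mathcal U-E^2)$. It is increasing at $r_u$ and tends to $+\infty$. Suppose that $f_0'$ had a first zero $\tilde r>r_u$. The cubic $\Delta\,[f_0-f_0(\tilde r)]$ would then have three roots in $[\tilde r,\infty)$, counted with multiplicity. Its leading coefficient is $2ME^2>0$, so it would be negative at $r_+$. But its value there is $\mathcal P(r_+)^2\ge0$. This proves the claim.

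As $r\to\infty$ we have $m\to E$, $\mathcal K=ME^2r+O(1)$ and $s\to1$. The radicand in $T$ is $O(r)$, so $T\to\infty$. The analytic function $T$ is therefore not constant on any interval.

*The family ending at the innermost stable circular orbit.* Let $Q=0$ and $0<a<M$. On that orbit $R=\gamma^2r\,(r_{\rm isco}-r)^3$. Hence $\mathcal P(r_+)\ne0$, and $\mathcal U\to-\infty$ as $r\to r_+$. Let $r_b$ be the largest radius below $r_{\rm isco}$ at which $\mathcal U=E^2$.

Consider a critical point of $\mathcal U$ outside the horizon with $\mathcal U>E^2$. The corresponding radial quartic has a triple root there. Its fourth root lies below $r_+$, because the quartic is positive at $r_+$ and has a negative leading coefficient. Its third derivative at the triple root is therefore negative, which means $\mathcal U''<0$.

All such critical points are thus strict maxima, and $r_{\rm isco}$ is one of them. Another one in $(r_b,r_{\rm isco})$ would force a minimum between the two. It follows that $\mathcal U'>0$ on $(r_b,r_{\rm isco})$.

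This gives an unstable spherical orbit for every $m\in(E,E/e_{\rm isco})$. By (5), $\mathcal K_u$ increases from its equatorial value $(L-aE)^2$ as $m$ decreases, so all these orbits are inclined.
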